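\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pen}{\operatorname{pen}}

\title{Adaptive Minimax Rates of Deep Neural Network Classifiers
under a One-Sided Noise Condition}
\author{Claude}
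\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study binary classification when the Tsybakov noise condition holds with
exponent $\kappa$ and the boundary of the Bayes rule has complexity $\rho$.
Neural network classifiers are known to attain the rate
$n^{-\kappa/(2\kappa+\rho-1)}$ up to logarithms, provided that the parameters
are known and a reverse noise condition holds. We construct one ReLU network
classifier, without tuning parameters, that needs neither proviso. For
H\"older and compositional boundaries it attains
$n^{-\kappa/(2\kappa+\rho-1)}$ if $\rho<1$ and $n^{-1/(1+\rho)}$ if $\rho>1$.
These rates are minimax optimal and contain no logarithm. If a reverse
condition does hold, with any exponent, the classifier is also optimal on the
smaller model. For H\"older boundaries with $\rho=1$ it improves the
classical bound $n^{-1/2}\log n$ to $n^{-1/2}\log^{3/4}n$. The method
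penalizes a network by the cost of the cheapest chain of networks leading to
it. We also prove that, without a reverse condition, empirical risk
minimization over the usual sparse network classes loses a power of $n$.
\end{abstract}

\noindent\emph{MSC2020 subject classifications:} 62C20, 62G05.

\section{Introduction}

Let $(X_i,Y_i)_{i=1}^n$ be independent copies of a pair $(X,Y)$ with law $\Q$
on $[0,1]^d\times\{0,1\}$, where $d\ge2$, and let $f_\Q(x):=\Q(Y=1\mid X=x)$.
The task is to estimate the Bayes rule $G^*:=\{f_\Q\ge 1/2\}$ by a set which a
ReLU network describes. Errors are measured by the excess risk and by the mass
of the symmetric difference,
\[
\cE(G):=\int_{G\Delta G^*}|2f_\Q-1|\,\mathrm d\Q_X,\qquad
d_\Delta(G,H):=\Q_X(G\Delta H).
\]
Two numbers govern the difficulty. One is the exponent $\kappa\ge1$ in the
noise condition
\begin{equation}\label{eq:noise}
\cE(G)\ge c_1\,d_\Delta^\kappa(G,G^*)
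\end{equation}
of \cite{MT,Tsy04}. The other is the complexity $\rho$: about
$\epsilon^{-\rho}$ bits describe the boundary of $G^*$ to accuracy $\epsilon$.
A boundary of H\"older smoothness $\beta$ has $\rho=(d-1)/\beta$. If the class
containing $G^*$ is known, minimizing the empirical error over it gives the
excess risk $n^{-\kappa/(2\kappa+\rho-1)}$, $n^{-1/2}\log n$ or
$n^{-1/(1+\rho)}$, according as $\rho<1$, $\rho=1$ or $\rho>1$ \cite{MT}.

Networks approximate many classes at once, so they should make this knowledge
unnecessary. However, under \eqref{eq:noise} alone, the best exponent we know
of for networks is the smaller number $\kappa/(2\kappa+\kappa\rho-1)$ of Kim,
Ohn and Kim \cite{KOK}. Meyer \cite[Theorem 3.5]{Meyer} obtained the rate
\begin{equation}\label{eq:meyer}
n^{-\kappa/(2\kappa+\rho-1)}\log^{2\kappa/\rho}n
\end{equation}
by adding a reverse condition: at distance $v$ from the boundary, $|2f_\Q-1|$
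is at most a multiple of $v^{\kappa-1}$. His architecture depends on $\kappa$
and $\rho$, and he leaves adaptation open. Hu, Liu, Shang and Cheng \cite{Hu}
let the exponent vary continuously along the boundary. They too need matching
upper and lower bounds on $|2f_\Q-1|$, and they lose logarithms. Matching
bounds are restrictive. If $f_\Q$ jumps along one part of the boundary and
crosses $1/2$ linearly along another, no $\kappa$ satisfies both of Meyer's
conditions. Other recent optimality results concern different models, with
structural assumptions on $f_\Q$ itself \cite{ZSZ} or with noiseless labels
\cite{GP}.

Adaptation is well studied for other estimators. Given a nested scale of
classes with $\rho<1$, one of which contains $G^*$, it is possible up to
logarithms \cite{Tsy04} and also without them \cite{Kol,Lec}. Closest to our
method is the square root penalty of Tsybakov and van de Geer \cite{TvdG} on
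the wavelet coefficients of the boundary. It attains
$(\log^4n/n)^{\kappa/(2\kappa+\rho-1)}$ for all $\rho$, again under a matching
reverse condition. From that paper we take the idea that a multiscale penalty
of order $n^{-1/2}$ can give faster rates, because its coarse part cancels.
Chaining bounds that depend on the individual classifier appear in \cite{AB},
and the difference between one-sided and two-sided noise conditions for
minimization over nets is studied in \cite{Aud}. In regression, Nagler
\cite{Nagler} recently removed the logarithms from the rates of ReLU networks
over H\"older balls.

\subsection{Contribution}

We give the reverse condition its own exponent $\nu\in[1,\kappa]$. The case
$\nu=\kappa$ contains the model of \cite{Meyer}. The case $\nu=1$ imposes no
reverse condition.
\begin{itemize}
\item Theorem \ref{th:main} gives rates for all $(\kappa,\nu,\rho)$ and all
boundary classes that networks approximate at a polynomial rate. They are
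attained by a single estimator, which depends only on the data. For $\rho<1$
the reverse condition turns out to be superfluous.
\item For H\"older and compositional boundaries, Corollary \ref{cor:regular}
and Theorem \ref{th:lower} show that this estimator is minimax up to a
constant, unless $\rho=1$ and $\nu<\kappa$. We know of no earlier estimator,
of any kind, that is proved to be adaptive over this range.
\item In the remaining case our general bound has an extra factor $\log n$.
Theorem \ref{th:log} shows that this factor is needed in general. Theorem
\ref{th:critical} reduces it to $\log^{3/4}n$ for H\"older boundaries.
\item Theorem \ref{th:erm} shows that a new estimator is necessary. Without
the reverse condition, the estimator of \cite{Meyer} cannot beat the exponent
of \cite{KOK}, even if its architecture is retuned.
\end{itemize}

\subsection{Outline}

Section \ref{sec:general} defines the estimator for arbitrary finite classes
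and states an oracle inequality. Section \ref{sec:nn} specializes to networks.
Section \ref{sec:lower} contains the lower bounds, and Section
\ref{sec:remarks} lists what remains open. Apart from one counting argument,
the proofs are in the appendices.

\subsection{Notation}

Lebesgue measure is $\lambda$, and $\sigma(v):=\max\{v,0\}$. The vector
$x_{-j}$ is $x$ without its $j$-th coordinate. For $\beta>0$ and
$m:=\lceil\beta\rceil-1$, the H\"older ball $\cF_{\beta,B,t}$ consists of the
functions $g$ on $[0,1]^t$ with
\[
\sum_{|\alpha|\le m}\|\partial^\alpha g\|_\infty+\sum_{|\alpha|=m}\sup_{x\ne y}
\frac{|\partial^\alpha g(x)-\partial^\alpha g(y)|}{\|x-y\|_\infty^{\beta-m}}\le B .
\]
The letter $C$ and the symbols $\lesssim$, $\asymp$, $O(\cdot)$ refer to
constants which may depend on the fixed parameters of the model, but not on
$n$, on $\Q$, or on the accuracy of an approximation. All sets and functions
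are Borel, and $n\ge2$.

\section{General Convergence Results}\label{sec:general}

\subsection{Classification Setup}

Write $R(G):=\Q(Y\ne\one_G(X))$, so that $\cE(G)=R(G)-R(G^*)$. The empirical
counterparts of $R$ and $d_\Delta$ are
\[
R_n(G):=\frac1n\sum_{i=1}^n\one\big(Y_i\ne\one_G(X_i)\big),\qquad
d_n(G,H):=\frac1n\sum_{i=1}^n\one_{G\Delta H}(X_i).
\]
Fix classes of sets with
\begin{equation}\label{eq:sieve}
\emptyset\in\cN_0\subseteq\cN_1\subseteq\cdots,\qquad\log|\cN_j|\le4^j,
\end{equation}
and put $\cN:=\bigcup_j\cN_j$ and $u_j:=4^j/n$. The cost of a \emph{link}
between $G,H\in\cN$ is
\[
\pi_n(G,H):=\sqrt{u_j\,d_n(G,H)}+4u_j,\qquad
\text{where } j:=\min\{i: G,H\in\cN_i\}.
\]
The penalty of $G$ is the cost of a cheapest chain from $\emptyset$ to $G$,
\[
\pen_n(G):=\min\Big\{\sum_{l=1}^m\pi_n(H_{l-1},H_l):\ m\ge0,\ H_l\in\cN,\
H_0=\emptyset,\ H_m=G\Big\},
\]
and our estimator is
\begin{equation}\label{eq:estimator}
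\hat G_n\in\operatorname*{arg\,min}_{G\in\cN}\ \big\{R_n(G)+9\pen_n(G)\big\}.
\end{equation}
Because of the term $4u_j$, the chains of bounded cost lie in a finite
nonrandom collection. Hence the minima are attained, and $\hat G_n$ is
measurable if ties are broken in a fixed order. A complicated set is cheap if
it can be reached from simpler sets by relabelling few sample points at each
stage.

\subsection{Consistency Results}

The following inequality makes no assumption on $\Q$.

\begin{prop}\label{pr:oracle}
Let $0\le j\le J$ and let $G_i\in\cN_i$, $j\le i\le J$, be nonrandom. With
probability at least $1-5\exp(-4^j)$,
\[
\cE(\hat G_n)\le\cE(G_J)+12\sqrt{u_j\,d_\Delta(\hat G_n,G^*)}
+36\sum_{i=j}^J\sqrt{u_i\,d_\Delta(G_i,G^*)}+112\,u_J .
\]
\end{prop}

The approximation error is taken at the fine level $J$, whereas the term
containing $\hat G_n$ is paid at the coarse level $j$. The usual bound for
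minimization over a single class has $j=J$. The purpose of the reverse
condition in \cite{Meyer} is to make that choice affordable.

For $1\le\nu\le\kappa$, $\rho>0$ and $a\ge0$, let $\bar n:=n/\log^an$ and
\begin{equation}\label{eq:rate}
\psi_n:=\begin{cases}
\bar n^{-\kappa/(2\kappa+\rho-1)}&\text{if $\rho<1$ or $\nu=\kappa$},\\
\bar n^{-1/2}\log n&\text{if $\rho=1$ and $\nu<\kappa$},\\
\bar n^{-\nu/(2\nu+\rho-1)}&\text{if $\rho>1$}.
\end{cases}
\end{equation}

\begin{prop}\label{pr:rates}
Let $\epsilon_i:=(i^a4^{-i})^{1/\rho}$. Let $\fQ$ be a class of distributions
for which there are $c_1,C,i_0>0$ such that every $\Q\in\fQ$ satisfies:
\begin{enumerate}
\item[(i)] inequality \eqref{eq:noise} holds for all $G\in\cN$;
\item[(ii)] for each $i\ge i_0$, some $G_i\in\cN_i$ has
$d_\Delta(G_i,G^*)\le C\epsilon_i$ and $\cE(G_i)\le C\epsilon_i^\nu$.
\end{enumerate}
Then, for every $p\ge1$,
\begin{equation}\label{eq:moments}
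\sup_{\Q\in\fQ}\E\big[\cE^p(\hat G_n)\big]\lesssim\psi_n^p,\qquad
\sup_{\Q\in\fQ}\E\big[d_\Delta^p(\hat G_n,G^*)\big]\lesssim\psi_n^{p/\kappa}.
\end{equation}
\end{prop}

\section{Convergence Rates for Neural Networks}\label{sec:nn}

\subsection{Definitions regarding Neural Networks}

We use the quantized networks of \cite{Meyer}, but also keep track of their
width. Let $\mathcal W_c:=2^{-c}\Z\cap[-1,1]$.

\begin{definition}\label{def:net}
A network with $l\ge1$ hidden layers is a real-valued function
\[
\Phi(x)=W_{l+1}\,\sigma\big(W_l\cdots\sigma(W_1x-b_1)\cdots-b_l\big),
\]
where $\sigma$ acts coordinatewise. Its weights are the entries of the
matrices $W_i$ and the vectors $b_i$. A \emph{type} is a tuple
$A=(L,w,s,c)\in\N^4$ with $L\le s$, and its \emph{size} is
\[
\ell(A):=s\Big(c+\log\Big(1+\frac{Lw^2}{s}\Big)\Big).
\]
A network has type $A$ if it has at most $L$ hidden layers, at most $w$
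neurons in each, and at most $s$ nonzero weights, all in $\mathcal W_c$. If
its input dimension is $d$, we call $\{x\in[0,1]^d:\Phi(x)=1\}$ a set of type
$A$.
\end{definition}

\begin{lemma}\label{le:count}
For $z\ge1$, at most $e^{(d+6)z}$ sets have a type of size at most $z$.
\end{lemma}

\begin{proof}
If $\ell(A)\le z$, then $L,s,c\le z$. Moreover $w\le e^z$, since
$1+Lw^2\le(1+Lw^2/s)^s$. So there are at most $z^4e^z\le e^{3z}$ choices for
the type and the actual depth. After padding all hidden layers to width $w$,
there are at most $V:=(d+2)Lw^2$ positions for weights. The number of ways to
fill them is at most
\[
\binom{V+s}{s}2^{(c+1)s}\le\Big(2e(d+2)\,2^c\Big(1+\frac{Lw^2}s\Big)\Big)^s
\le e^{(d+3)z}.\qedhere
\]
\end{proof}

From now on, $\cN_j$ consists of $\emptyset$ and all sets having a type of
size at most $4^j/(d+7)$. Every size is at least $1$, so Lemma \ref{le:count}
gives \eqref{eq:sieve}. The estimator \eqref{eq:estimator} is now completely
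specified. It ranges over all quantized networks.

\subsection{Conditions on the Bayes Rule}

\begin{definition}\label{def:model}
Let $\cF$ be a class of functions $[0,1]^{d-1}\to\R$ and let
$1\le\nu\le\kappa$. Fix $M\ge1$, $r\in\N$, $B_1,c_1>0$ and $h_0\in(0,1]$. The
class $\fQ(\cF,\kappa,\nu)$ consists of all $\Q$ with the following
properties.
\begin{enumerate}
\item[(a)] $\Q_X\le M\lambda$.
\item[(b)] Up to a null set, $G^*$ is a union of at most $r$ pieces
\[
D\cap\{x:\iota x_j\le\gamma(x_{-j})\}.
\]
Each piece has its own closed axis-parallel box $D\subseteq[0,1]^d$, sign
$\iota\in\{-1,1\}$, direction $j$ and function $\gamma\in\cF$.
\item[(c)] Inequality \eqref{eq:noise} holds for all $G\in\cN$.
\item[(d)] (Required only if $\nu>1$.) In each piece, $D$ has length at least
$h_0$ in direction $j$. If $x$ is an interior point of $D$ with
$\iota x_j=\gamma(x_{-j})$, and $y\in D$ has $y_{-j}=x_{-j}$, then
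\[
|2f_\Q(y)-1|\le B_1|y_j-x_j|^{\nu-1}.
\]
\end{enumerate}
\end{definition}

The distributions of \cite[Theorem 3.5]{Meyer} lie in
$\fQ(\cF,\kappa,\kappa)$. Indeed, the boxes there do not overlap, so the
points $x$ in (d) belong to $\partial G^*$. Condition 3 of
\cite[Definition 3.4]{Meyer} and Taylor's formula give the bound in (d) for
$y$ within a fixed distance of $x$. For the other $y$ it holds after enlarging
$B_1$.

\subsection{Main Theorem}

\begin{definition}
The class $\cF$ is \emph{$(\rho,a)$-approximable} in a given norm if, for all
sufficiently small $\epsilon>0$, there is a type $A=(L,w,s,c)$ with
\[
L\ge\log(1/\epsilon),\qquad\ell(A)\lesssim\epsilon^{-\rho}\log^a(1/\epsilon),
\]
such that every $\gamma\in\cF$ is within distance $\epsilon$ of a network of
type $A$.
\end{definition}

\begin{theo}\label{th:main}
Let $1\le\nu\le\kappa$, $\rho>0$ and $a\ge0$. Suppose that $\cF$ is
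$(\rho,a)$-approximable, in $L^1$ if $\nu=1$ and in the uniform norm if
$\nu>1$. Let $\psi_n$ be given by \eqref{eq:rate}. Then, for every $p\ge1$,
\[
\sup_{\Q\in\fQ(\cF,\kappa,\nu)}\E\big[\cE^p(\hat G_n)\big]\lesssim\psi_n^p,
\qquad
\sup_{\Q\in\fQ(\cF,\kappa,\nu)}\E\big[d_\Delta^p(\hat G_n,G^*)\big]
\lesssim\psi_n^{p/\kappa}.
\]
\end{theo}

The hypothesis of \cite[Theorem 3.5]{Meyer} is uniform approximation with
$L,c\asymp\log(1/\epsilon)$ and $s\asymp\epsilon^{-\rho}\log(1/\epsilon)$.
Deleting unused neurons gives $w\le s$, so that hypothesis implies ours with
$a=2$. In the setting of that theorem we therefore obtain the rate
$(\log^2n/n)^{\kappa/(2\kappa+\rho-1)}$. It is of smaller order than
\eqref{eq:meyer} and is attained adaptively. For $\rho<1$ it needs no reverse
condition.

\subsection{Results for Regular Boundaries}

The following class is due to Schmidt-Hieber \cite{SH}.

\begin{definition}\label{def:comp}
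Fix $q\in\N$, dimensions $d_1=d-1,d_2,\dots,d_q,d_{q+1}=1$, integers
$1\le t_i\le d_i$ and numbers $\beta_i,B_2>0$. The class $\cG$ consists of all
$g_q\circ\dots\circ g_1$, where $g_i$ maps $[0,1]^{d_i}$ to $[0,1]^{d_{i+1}}$
(to $\R$ if $i=q$), and each coordinate of $g_i$ is an element of
$\cF_{\beta_i,B_2,t_i}$ applied to $t_i$ of the variables. Put
\[
\alpha_i:=\prod_{k>i}\min\{\beta_k,1\},\qquad
\rho:=\max_{i\le q}\frac{t_i}{\alpha_i\beta_i}.
\]
\end{definition}

For $q=1$ and $t_1=d-1$ this is a H\"older ball, with $\rho=(d-1)/\beta_1$.

\begin{lemma}\label{le:regular}
For $\epsilon\in(0,1)$, every $\gamma\in\cG$ is within uniform distance
$\epsilon$ of a network of bounded width and depth $O(\epsilon^{-\rho})$ with
weights in $\{0,\pm\frac12,\pm1\}$. In particular, $\cG$ is
$(\rho,0)$-approximable in the uniform norm.
\end{lemma}

The proof stores finite differences instead of function values. This idea goes
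back to \cite{KT}, and \cite{Nagler} uses it to obtain entropy-optimal networks
with real weights. We need quantized weights, as well as a local error bound
for Theorem \ref{th:critical}, so we give a direct construction. Lemma
\ref{le:regular} and Theorem \ref{th:main} yield the next result.

\begin{cor}\label{cor:regular}
For all $1\le\nu\le\kappa$ and $p\ge1$,
\[
\sup_{\Q\in\fQ(\cG,\kappa,\nu)}\E\big[\cE^p(\hat G_n)\big]^{1/p}\lesssim
\begin{cases}
n^{-\kappa/(2\kappa+\rho-1)}&\text{if $\rho<1$ or $\nu=\kappa$},\\
n^{-\nu/(2\nu+\rho-1)}&\text{if $\rho>1$}.
\end{cases}
\]
In the first case also
$\sup_\Q\E[d_\Delta^p(\hat G_n,G^*)]^{1/p}\lesssim n^{-1/(2\kappa+\rho-1)}$.
\end{cor}

Proposition \ref{pr:oracle} involves the approximation errors of the
individual set $G^*$. A function of integer smoothness cannot be as hard to
approximate as its class allows at all scales simultaneously. This gives a
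gain when $\rho=1$.

\begin{theo}\label{th:critical}
Let $\cF=\cF_{d-1,B_2,d-1}$. For all $1\le\nu\le\kappa$ and $p\ge1$,
\[
\sup_{\Q\in\fQ(\cF,\kappa,\nu)}\E\big[\cE^p(\hat G_n)\big]^{1/p}\lesssim
n^{-1/2}\log^{3/4}n .
\]
\end{theo}

The exponent $3/4$ is that of the Leighton--Shor matching theorem \cite{LS},
which concerns the discrepancy of planar curves. Deriving it from square
summability across scales follows Talagrand's ellipsoid method \cite{Tal}.

\section{Lower Bounds}\label{sec:lower}

Condition (c) cannot be met if $c_1$ is too large. Throughout this section we
put $c_0:=\min\{B_1,1/2\}$ and assume $c_1\le c_06^{-\kappa}$. Infima are over
all estimators $G_n$, and $n$ is sufficiently large.

\begin{theo}\label{th:lower}
Let $\cG$ be as in Definition \ref{def:comp}. If $q>1$, assume that $B_2\ge2$
and $t_i\le\min\{d_1,\dots,d_i\}$ for all $i$. Then
\begin{align*}
\inf_{G_n}\sup_{\Q\in\fQ(\cG,\kappa,\nu)}\E[\cE(G_n)]&\gtrsim
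\max\big\{n^{-\kappa/(2\kappa+\rho-1)},\,n^{-\nu/(2\nu+\rho-1)}\big\},\\
\inf_{G_n}\sup_{\Q\in\fQ(\cG,\kappa,\nu)}\E[d_\Delta(G_n,G^*)]&\gtrsim
n^{-1/(2\kappa+\rho-1)}.
\end{align*}
\end{theo}

This adapts the constructions of \cite{MT,Meyer,SH} to two exponents. It shows
that all rates in Corollary \ref{cor:regular} are optimal. In particular, for
$\rho>1$ and $\kappa>1$ no estimator attains \eqref{eq:meyer} without a
reverse condition. The middle line of \eqref{eq:rate} cannot be improved in
general either.

\begin{theo}\label{th:log}
There is a class $\cF$, $(1,0)$-approximable in $L^1$, such that for every
$\kappa>1$,
\[
\inf_{G_n}\sup_{\Q\in\fQ(\cF,\kappa,1)}\E[\cE(G_n)]\gtrsim n^{-1/2}\log n .
\]
\end{theo}

Finally we consider minimization without a penalty.

\begin{theo}\label{th:erm}
Let $\kappa>1$, $\cF=\cF_{\beta,B_2,d-1}$ and $\rho=(d-1)/\beta$. Let
$(L_n,s_n,s_n,c_n)$ be nonrandom types with $L_n\to\infty$, $c_n\asymp\log n$
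and $s_n\le n^{1-\eta}$ for some $\eta>0$. If $\tilde G_n$ is any minimizer of
$R_n$ over the sets of this type, then
\[
\sup_{\Q\in\fQ(\cF,\kappa,1)}\E[\cE(\tilde G_n)]\gtrsim
n^{-\kappa/(2\kappa+\kappa\rho-1)}(\log n)^{-\max\{1,1/\rho\}} .
\]
\end{theo}

This covers the estimator of \cite{Meyer}, whatever parameters it is tuned to.
The exponent is strictly smaller than both $\kappa/(2\kappa+\rho-1)$ and
$1/(1+\rho)$. For example, if $d=\beta=\kappa=2$, then $\hat G_n$ attains
$n^{-4/7}$, while $\tilde G_n$ does no better than $n^{-1/2}$ up to
logarithms.

\section{Concluding Remarks}\label{sec:remarks}

Under \eqref{eq:noise} alone, a network must be large enough to resolve the
boundary where $f_\Q$ jumps. A network of that size fits noise where $f_\Q$ is
close to $1/2$. This conflict drives the proof of Theorem \ref{th:erm}. The
chain penalty resolves it by admitting large networks only as small
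corrections of smaller ones.

Some questions remain. For H\"older boundaries with $\rho=1$ and $\nu<\kappa$,
we only locate the minimax excess risk between $n^{-1/2}$ and
$n^{-1/2}\log^{3/4}n$. For $\rho\ge1$ and $\nu<\kappa$, we do not claim that
the bound in $d_\Delta$ is optimal. Theorem \ref{th:erm} does not cover
data-dependent architectures or interpolating networks. As in \cite{Meyer,Hu},
the estimator is a global minimizer of a nonconvex criterion, and we give no
efficient algorithm for it.

\appendix

\section{General Convergence Results}

We use Bernstein's inequality in the form of \cite[Theorem 2.10]{BLM}. If
$\bar Z$ is the mean of $n$ independent copies of a variable $Z$ with
$|Z|\le1$, then, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:bernstein}
|\bar Z-\E Z|\le\sqrt{2x\,\E[Z^2]/n}+x/(3n).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:oracle}]
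\emph{Step 1: the good event.} Let $\xi:=R-R_n$. For $G,H\in\cN_i$, the
variable $Z:=\one(Y\ne\one_G(X))-\one(Y\ne\one_H(X))$ satisfies
$|Z|=\one_{G\Delta H}(X)$. Apply \eqref{eq:bernstein} to $Z$ and to $|Z|$ with
$x=3\cdot4^i$. There are at most $\exp(2\cdot4^i)$ pairs in $\cN_i$, and
$4\sum_{i\ge j}\exp(-4^i)\le5\exp(-4^j)$. So, with the stated probability, for
all $i\ge j$ and $G,H\in\cN_i$,
\[
\max\big\{|\xi(G)-\xi(H)|,\ |d_n-d_\Delta|\big\}\le\sqrt{6u_id_\Delta}+u_i .
\]
Here and below, $d_n$, $d_\Delta$ and $\pi_n$ without arguments are evaluated
at $(G,H)$. We work on this event. The bound on $|d_n-d_\Delta|$ gives
\[
d_n\le\big(\sqrt{d_\Delta}+\sqrt{3u_i/2}\big)^2,\qquad
\big(\sqrt{d_\Delta}-\sqrt{3u_i/2}\big)^2\le d_n+5u_i/2 ,
\]
and hence $|\sqrt{d_n}-\sqrt{d_\Delta}|\le3\sqrt{u_i}$.

We draw two conclusions. First, if $G,H\in\cN_i$ with $i\ge j$, and
$v_i(G,H):=\sqrt{u_id_\Delta}+7u_i$, then
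\begin{equation}\label{eq:linkA}
\pi_n\le v_i(G,H),\qquad|\xi(G)-\xi(H)|\le3v_i(G,H).
\end{equation}
Second, suppose that $G,H\in\cN$ are not both in $\cN_j$. The least $i$ with
$G,H\in\cN_i$ then has $u_i\ge4u_j$ and $\sqrt{u_id_\Delta}+u_i\le\pi_n$.
Therefore
\begin{equation}\label{eq:linkB}
\sqrt{u_jd_\Delta}\le\pi_n/2,\qquad|\xi(G)-\xi(H)|\le3\pi_n .
\end{equation}

\emph{Step 2: exchanging the end of the chain.} Let $H_0,\dots,H_m$ be a
cheapest chain for $\hat G_n$. Let $k$ be the last index with $H_k\in\cN_j$;
it exists because $H_0=\emptyset$. Write $\pen_n(\hat G_n)=S+T$, where $S$ is
the cost of the first $k$ links. All later links satisfy \eqref{eq:linkB}. Put
\[
V:=v_j(H_k,G_j)+\sum_{i=j+1}^Jv_i(G_{i-1},G_i).
\]
The chain $H_0,\dots,H_k,G_j,\dots,G_J$ and \eqref{eq:linkA} show that
$\pen_n(G_J)\le S+V$. When we compare $\hat G_n$ with $G_J$ in
\eqref{eq:estimator}, $S$ cancels:
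\[
R_n(\hat G_n)+9T\le R_n(G_J)+9V .
\]
Summing the increments of $\xi$ from $\hat G_n$ back to $H_k$, and from there
to $G_J$, gives $\xi(\hat G_n)-\xi(G_J)\le3T+3V$. Thus
\begin{equation}\label{eq:basic}
\cE(\hat G_n)+6T\le\cE(G_J)+12V .
\end{equation}

\emph{Step 3: the cost of the new end.} Let $\delta_i:=d_\Delta(G_i,G^*)$. The
triangle inequality for $\sqrt{d_\Delta}$ and \eqref{eq:linkB} give
\begin{align*}
\sqrt{u_jd_\Delta(H_k,G_j)}&\le T/2+\sqrt{u_jd_\Delta(\hat G_n,G^*)}
+\sqrt{u_j\delta_j},\\
\sqrt{u_id_\Delta(G_{i-1},G_i)}&\le2\sqrt{u_{i-1}\delta_{i-1}}+\sqrt{u_i\delta_i}.
\end{align*}
Since $\sum_{i\le J}u_i\le\frac43u_J$, it follows that
\[
V\le\frac T2+\sqrt{u_jd_\Delta(\hat G_n,G^*)}+3\sum_{i=j}^J\sqrt{u_i\delta_i}
+\frac{28}3u_J .
\]
Insert this in \eqref{eq:basic}. The terms $6T$ cancel, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rates}]
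It suffices to treat large $n$. Put
\[
\eta_\theta:=\bar n^{-1/(2\theta+\rho-1)},\qquad
\bar\epsilon_i:=(\bar nu_i)^{-1/\rho}=(4^{-i}\log^an)^{1/\rho}.
\]
Let $j$ and $J$ be the least indices with $\bar\epsilon_j\le\eta_\kappa$ and
$\bar\epsilon_J\le\eta_\nu$. Then
\[
\bar\epsilon_j\asymp\eta_\kappa,\quad u_j\asymp\eta_\kappa^{2\kappa-1},\qquad
\bar\epsilon_J\asymp\eta_\nu,\quad u_J\asymp\eta_\nu^{2\nu-1}\le\eta_\nu^\nu .
\]
Moreover, $4^j$ exceeds a positive power of $n$, and
$i_0\le j\le J\le\log n$. In particular $\epsilon_i\le\bar\epsilon_i$ for
$i\le J$.

By (i) and Young's inequality,
\[
12\sqrt{u_jd_\Delta(\hat G_n,G^*)}\le\tfrac12\cE(\hat G_n)
+Cu_j^{\kappa/(2\kappa-1)}.
\]
Take $G_J$ from (ii). For any nonrandom $G_i\in\cN_i$, $j\le i<J$, Proposition
\ref{pr:oracle} now gives
\begin{equation}\label{eq:sum}
\cE(\hat G_n)\lesssim\eta_\kappa^\kappa+\eta_\nu^\nu
+\sum_{i=j}^{J-1}\sqrt{u_id_\Delta(G_i,G^*)},
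\end{equation}
outside an event whose probability decays faster than any power of $n$.

Take these sets from (ii) as well. The summands are then
$O(\sqrt{u_i\bar\epsilon_i})$. The sequence $\sqrt{u_i\bar\epsilon_i}$ is
geometric with ratio $2^{1-1/\rho}$. It is of order $\eta_\kappa^\kappa$ at
$i=j$ and of order $\eta_\nu^\nu$ at $i=J$. So the right side of
\eqref{eq:sum} is $O(\eta_\kappa^\kappa)$ if $\rho<1$, $O(\eta_\nu^\nu)$ if
$\rho>1$, and $O(\bar n^{-1/2}\log n)$ if $\rho=1$. If $\nu=\kappa$, the sum
is empty. In all cases $\cE(\hat G_n)\lesssim\psi_n$, and then
$d_\Delta(\hat G_n,G^*)\lesssim\psi_n^{1/\kappa}$ by (i). On the exceptional
event both losses are at most $1$. This proves \eqref{eq:moments}.
\end{proof}

\section{Convergence Rates for Neural Networks}

It is convenient to describe narrow networks as \emph{programs}. A program has
a bounded number of real registers, which initially hold the input and zeros.
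It performs a fixed sequence of steps and returns the content of one register.
A step overwrites a register by $0$, $1$, $v$, $v/2$, $\sigma(v)$ or
$v\pm v'$, where $v$ and $v'$ are the contents of different registers. We use
three facts.
\begin{enumerate}
\item[(P1)] A program with $T\ge1$ steps is a network of type
$(T+1,C,C(T+1),1)$, which has size $O(T)$. To see this, represent each
register $v$ by the two neurons $\sigma(v)$ and $\sigma(-v)$, and use one
layer per step.
\item[(P2)] Minima, maxima and absolute values take $O(1)$ steps.
Multiplication by a given number $z2^{-k}$, with $z\in\Z$ and $k\ge0$, takes
$O(k+\log(2+|z|))$ steps by Horner's scheme.
\item[(P3)] A fixed polynomial of bounded arguments can be evaluated to
accuracy $\delta\le1/2$ in $O(\log(1/\delta))$ steps. Indeed, let $\tau_i$ be
the $i$-th iterate of $v\mapsto2\min\{v,1-v\}$. By
\cite[proof of Proposition 2]{Yar}, the function
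$v-\sum_{i=1}^k4^{-i}\tau_i(v)$ is within $4^{-k-1}$ of $v^2$ on $[0,1]$. The
sum is found in $O(k)$ steps by iterating $S\leftarrow4S+\tau_i(v)$ and
finally dividing by $4^k$. Products follow from $4vv'=|v+v'|^2-|v-v'|^2$ after
rescaling by a power of two. Coefficients are rounded to $O(\log(1/\delta))$
binary digits.
\end{enumerate}

\subsection{Proof of the Main Result}

\begin{lemma}\label{le:sets}
Let $\Q\in\fQ(\cF,\kappa,\nu)$, let $\epsilon$ be sufficiently small, and let
$A=(L,w,s,c)$ be a type with $L\ge\log(1/\epsilon)$. Suppose that the function
$\gamma$ of each piece of $G^*$ is within $L^1$-distance $\epsilon$ of a
network $\hat\gamma$ of type $A$. Then there is a set $G$, having a type of
size $O(\ell(A))$, with $d_\Delta(G,G^*)\lesssim\epsilon$. If $\nu=1$, or if
the approximations hold in the uniform norm, then also
$\cE(G)\lesssim\epsilon^\nu$.
\end{lemma}

\begin{proof}
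If there are no pieces, take $G=\emptyset$. Otherwise round $\epsilon$ up to a
power of two, and consider one piece. Let $[z_0,z_1]$ be the range of
$\iota x_j$ on $D$, and let $\mu\in\epsilon\Z$ be within $\epsilon$ of its
midpoint. As in \cite{Meyer}, we push the approximation away from the middle
of the box:
\[
\tilde\gamma:=\hat\gamma+\max\{-\epsilon,\min\{\epsilon,\hat\gamma-\mu\}\}.
\]
Round the corners of $D$ down to multiples of $\epsilon^{\lceil\nu\rceil}$.
This gives a box $\tilde D=\prod_i[a_i,b_i]$ with
$\lambda(D\Delta\tilde D)\le2d\epsilon^\nu$. The nonnegative function
\[
v(x):=\sigma\big(\iota x_j-\tilde\gamma(x_{-j})\big)
+\sum_{i=1}^d\big(\sigma(a_i-x_i)+\sigma(x_i-b_i)\big)
\]
vanishes exactly on $\tilde D\cap\{\iota x_j\le\tilde\gamma(x_{-j})\}$. Let
$\Phi:=1-\min v$, with the minimum taken over the pieces. Then $G:=\{\Phi=1\}$
is the union of these sets.

To compute $\Phi$, run the networks $\hat\gamma$ in parallel, and carry their
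outputs and $x$ to layer $L+1$ as in (P1). Then append a program with
$O(\log(1/\epsilon))=O(L)$ steps. Since $L\le s$, the result has type
$(CL,Cw,Cs,c)$, whose size is $O(\ell(A))$.

For each piece, let $S$ be the set of $x\in D$ for which $\iota x_j$ lies
between $\gamma(x_{-j})$ and $\tilde\gamma(x_{-j})$. Up to a null set,
$G\Delta G^*$ is covered by the sets $S$ and $D\Delta\tilde D$. As
$\lambda(S)\le2\epsilon$, condition (a) gives
$\cE(G)\le d_\Delta(G,G^*)\lesssim\epsilon$.

Now let $\nu>1$, $\|\hat\gamma-\gamma\|_\infty\le\epsilon$ and
$6\epsilon\le h_0$. Fix $x_{-j}$ in the interior of the projection of $D$. If
$\gamma\ge z_1$ at this point, then
$\hat\gamma-\mu\ge h_0/2-2\epsilon\ge\epsilon$, so that
$\tilde\gamma=\hat\gamma+\epsilon\ge z_1$. The fibre of $S$ over $x_{-j}$ then
has at most one point. The case $\gamma\le z_0$ is symmetric. Otherwise (d)
applies, and the integral of $|2f_\Q-1|$ over the fibre is at most
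$B_1(2\epsilon)^\nu$. Hence $\cE(G)\le Mr(2d+2^\nu B_1)\epsilon^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Condition (i) of Proposition \ref{pr:rates} is (c). For (ii), apply Lemma
\ref{le:sets} with $\epsilon=K\epsilon_i$, where $K\ge1$ is a constant and $i$
is large. Since $\log(1/\epsilon)\lesssim i$, the resulting set has a type of
size at most $CK^{-\rho}4^i$, with $C$ independent of $K$. For $K$ large
enough it belongs to $\cN_i$.
\end{proof}

\subsection{Proofs for Regular Boundaries}

\begin{lemma}\label{le:interp}
Fix $t,m,K\in\N$. Let $g:\R^t\to[-K,K]$, let $N\ge2$ be an integer, and let
$N^{-m}\le\delta\le K$. For $k\in\Gamma:=\{0,\dots,N+m\}^t$, let $e_k$ be the
uniform distance from $g$ to the polynomials of degree less than $m$ on the
cube $Q_k:=\{x:\|Nx-k\|_\infty\le m\}$. If $\sum_ke_k\le KN^t\delta$, then a
program with $O(N^t)$ steps computes a function $\hat g$ with
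\[
|\hat g-g|\lesssim\delta+\sum_{k\in\Gamma}e_k\one_{Q_k}
\qquad\text{on }[0,1]^t.
\]
The constants and the number of registers depend only on $t$, $m$ and $K$.
\end{lemma}

\begin{proof}
\emph{Step 1: a table of grid values.} Round $\delta$ up to a power of two,
and put $z_k:=\delta\lfloor g(k/N)/\delta\rfloor$ for $k\in\Z^t$. Since
$|z_k|\le3K$, the function
\[
T(v):=\max_{k\in\Gamma}\big(z_k-6K\|v-k\|_1\big)
\]
is bounded by a constant on $[0,N+m]^t$ and satisfies $T(k)=z_k$ on $\Gamma$.

We claim that $T$ can be computed in $O(N^t)$ steps. Let $\nabla$ be the
forward difference in the first coordinate of $k$. The operator $\nabla^m$
annihilates polynomials of degree less than $m$. So $\nabla^mz_k$ is an
integer multiple of $\delta$ with $|\nabla^mz_k|\le2^m(\delta+e_k)$.

The program runs through $\Gamma$ row by row in the first coordinate
direction. Its registers hold $v$, $k$, $\delta$, the running maximum, and
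$z_k,\nabla z_k,\dots,\nabla^{m-1}z_k$. At the start of each of the
$O(N^{t-1})$ rows, the constants are loaded in $O(\log N)$ steps by (P2). To
move to the next point, add $\nabla^{i+1}z_k$ to $\nabla^iz_k$ for
$i=0,\dots,m-1$, in this order. The last of these additions is done by
repeatedly adding or subtracting $\delta$. A move, including the update of the
maximum, thus takes $O(1+e_k/\delta)$ steps. Summing over $\Gamma$ proves the
claim.

\emph{Step 2: interpolation.} Let $\Lambda(v):=\sigma(1-|v|)$, and let $P_l$,
$l\in\{0,\dots,m-1\}^t$, be the tensor product Lagrange polynomials for these
nodes. With $y:=Nx$, put
\[
S(y):=\sum_{k\in\{0,\dots,N\}^t}\Big(\prod_{i=1}^t\Lambda(y_i-k_i)\Big)
\sum_lz_{k+l}P_l(y-k).
\]
The products form a partition of unity on $[0,N]^t$. If the $k$-th product is
nonzero, then $x\in Q_k$. In that case the inner sum differs from $g(x)$ by
$O(\delta+e_k)$, because interpolation reproduces polynomials of degree less
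than $m$. So $S(Nx)$ satisfies the asserted error bound.

\emph{Step 3: evaluation.} For $b\in\{0,1,2\}$, let $I_b$ be the set of
$k\in\{0,\dots,N\}$ with $k\equiv b$ modulo $3$, and define
\[
\Lambda_b(v):=\sum_{k\in I_b}\Lambda(v-k),\qquad
\chi_b(v):=b+3\sum_{k\in I_b\setminus\{b\}}\min\{1,\sigma(v-k+2)\}.
\]
Both take $O(N)$ steps. If $k\in I_b$ and $|v-k|\le1$, then $\chi_b(v)=k$. On
$[0,N]$ we have $0\le\Lambda_b\le1$, $0\le\chi_b\le N$ and
$|v-\chi_b(v)|\le3$. For $b\in\{0,1,2\}^t$ write
$\chi_b(y):=(\chi_{b_i}(y_i))_{i\le t}$. Grouping the indices $k$ by their
residues gives
\[
S(y)=\sum_{b\in\{0,1,2\}^t}\Big(\prod_{i=1}^t\Lambda_{b_i}(y_i)\Big)
\sum_lT(\chi_b(y)+l)\,P_l(y-\chi_b(y)).
\]
This is a fixed polynomial in a bounded number of bounded quantities, each of
which takes $O(N^t)$ steps. By (P3), it can be evaluated to accuracy
$N^{-m}\le\delta$ in $O(\log N)$ further steps.
\end{proof}

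By Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein} and a
smooth cutoff, each element of $\cF_{\beta,B_2,t}$ extends to a function on
$\R^t$ with support in $[-1,2]^t$ and $\beta$-H\"older norm $O(1)$. We use
these extensions below.

\begin{proof}[Proof of Lemma \ref{le:regular}]
For $g\in\cF_{\beta,B_2,t}$ take $m=\lceil\beta\rceil$ and
$\delta=N^{-\beta}$. Taylor's formula gives $e_k\lesssim\delta$. The cubes
$Q_k$ have bounded overlap, so Lemma \ref{le:interp} gives uniform error
$O(N^{-\beta})$. Thus accuracy $\epsilon$ takes $O(\epsilon^{-t/\beta})$
steps.

For $g_q\circ\dots\circ g_1\in\cG$, compute the coordinates of each $g_i$ in
turn to accuracy $\epsilon^{1/\alpha_i}$, and clip them to $[0,1]$ if $i<q$.
This takes $O(\sum_i\epsilon^{-t_i/(\alpha_i\beta_i)})=O(\epsilon^{-\rho})$
steps. The uniform errors $E_i$ after stage $i$ satisfy $E_0=0$ and
\[
E_i\le\epsilon^{1/\alpha_i}+CE_{i-1}^{\min\{\beta_i,1\}}.
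\]
Since $\alpha_{i-1}=\alpha_i\min\{\beta_i,1\}$, induction gives
$E_i\lesssim\epsilon^{1/\alpha_i}$. In particular $E_q\lesssim\epsilon$.
Rescale $\epsilon$ and apply (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:critical}]
Let $t:=d-1$ and $m:=t+1$. The extension of $\gamma\in\cF$ has norm $O(1)$ in
the Sobolev space $H^t(\R^t)$. Let $F$ be its Fourier transform. For
$N=2,4,8,\dots$ define $a_N=a_N(\gamma)\ge0$ by
\[
a_N^2:=\int|F(\zeta)|^2|\zeta|^{2t}
\min\Big\{\frac{|\zeta|}N,\frac N{|\zeta|}\Big\}^2\mathrm d\zeta .
\]
Summing under the integral shows that $\sum_Na_N^2\lesssim1$.

Fix a Schwartz function $\varphi$ whose Fourier transform is even, takes
values in $[0,1]$, equals $1$ for $|\zeta|\le1$ and vanishes for
$|\zeta|\ge2$. The function $g:=\gamma*N^t\varphi(N\cdot)$ is bounded
uniformly in $N$. Plancherel's theorem gives
\[
\|\gamma-g\|_{L^2}\lesssim N^{-t}a_N,\qquad|g|_{H^m(\R^t)}\lesssim Na_N,
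\]
where $|\cdot|_{H^m}$ is the $L^2$-norm of the derivatives of order $m$. Since
$m>t/2$, the Bramble--Hilbert estimate \cite[Section 4.3]{BS} gives
$e_k\lesssim N^{t/2-m}|g|_{H^m(Q_k)}$. By the Cauchy--Schwarz inequality and
the bounded overlap of the cubes,
\[
\sum_{k\in\Gamma}e_k\lesssim N^{t-m}|g|_{H^m(\R^t)}\lesssim a_N .
\]
So Lemma \ref{le:interp} applies with $\delta=N^{-t}(a_N+1/N)$. Integrating
its error bound, we obtain a program with $O(N^t)$ steps which approximates
$\gamma$ in $L^1([0,1]^t)$ to accuracy $O(N^{-t}(a_N+1/N))$.

For large $i$, let $N_i$ be the largest power of two with $N_i^t\le4^i/K$,
where $K$ is a large constant. Put $b_i:=1/N_i+\sum_\gamma a_{N_i}(\gamma)$,
where the sum is over the pieces of $G^*$. Each value of $N_i$ occurs at most
$t$ times, so $\sum_ib_i^2\lesssim1$. Apply (P1) and Lemma \ref{le:sets} with
$\epsilon=CN_i^{-t}b_i$; note that $\log(1/\epsilon)\lesssim\log N_i$. For $K$
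large enough this gives $G_i\in\cN_i$ with
$d_\Delta(G_i,G^*)\lesssim4^{-i}b_i$.

The hypotheses of Proposition \ref{pr:rates} hold with $\rho=1$ and $a=0$, by
Lemma \ref{le:regular} and the proof of Theorem \ref{th:main}. We may
therefore use these sets in \eqref{eq:sum}. Its first two terms equal
$n^{-1/2}$. By H\"older's inequality, the sum is at most a constant times
\[
n^{-1/2}\sum_{i=j}^{J-1}b_i^{1/2}\le
n^{-1/2}J^{3/4}\Big(\sum_ib_i^2\Big)^{1/4}\lesssim n^{-1/2}\log^{3/4}n .
\]
The exceptional event is negligible as before.
\end{proof}

\section{Lower Bounds}

In this appendix $X$ is always uniform. We use the following form of Assouad's
lemma.

\begin{lemma}\label{le:assouad}
Let $S_1,\dots,S_m$ be disjoint sets with union $S$. Let $h:[0,1]^d\to[0,1]$
be positive almost everywhere and at most $1/2$ on $S$. For
$\omega\in\{0,1\}^m$, let $2f_\omega-1$ equal $h$ on
$G_\omega:=\bigcup_{\omega_k=1}S_k$ and $-h$ elsewhere. If
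$n\int_{S_k}h^2\le1/8$ for all $k$, then every estimator satisfies
\[
\max_\omega\E_\omega[\cE(G_n)]\ge\frac14\int_Sh,\qquad
\max_\omega\E_\omega[d_\Delta(G_n,G_\omega)]\ge\frac14\lambda(S).
\]
\end{lemma}

\begin{proof}
Changing $\omega_k$ changes the law of the sample by a Kullback--Leibler
divergence of $n\int_{S_k}h\log\frac{1+h}{1-h}\le4n\int_{S_k}h^2\le1/2$. By
Pinsker's inequality, the total variation distance is at most $1/2$. So for
$x\in S_k$, the probability that $x\in G_n\Delta G_\omega$, averaged over
$\omega$, is at least $1/4$. Integrate over $S$ against $h$ and against $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $i$ attain the maximum defining $\rho$, and write $t,\beta,\alpha$ for
$t_i,\beta_i,\alpha_i$. Fix a nonzero smooth $\phi:\R^t\to[0,1]$ with support
in $(0,1)^t$. Let $y$ denote the first $t$ coordinates, and let $k$ range over
$\{0,\dots,N-1\}^t$. For a small constant $b\in(0,1]$, all functions
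$bN^{-\beta}\sum_k\omega_k\phi(Ny-k)$ belong to $\cF_{\beta,B_2,t}$. Use such
a function as the first coordinate of $g_i$. Let the earlier maps pass on $y$,
let each later map $g_l$ raise its first argument to the power
$\min\{\beta_l,1\}$, and set all other coordinates to zero. These auxiliary
functions have H\"older norm at most $2$. Hence $\cG$ contains
\[
\gamma_\omega:=\epsilon\sum_k\omega_k\phi^\alpha(Ny-k),\qquad
\epsilon:=b^\alpha N^{-\alpha\beta}\asymp N^{-t/\rho}.
\]

Let $\bar\gamma$ be this function when all $\omega_k=1$. For
$\theta\in\{\nu,\kappa\}$, consider Lemma \ref{le:assouad} with
\[
S_k:=\{0<x_d\le\epsilon\phi^\alpha(Ny-k)\},\qquad
h(x):=c_0\min\{x_d,|x_d-\bar\gamma(x_{-d})|\}^{\theta-1},
\]
where $0^0:=1$. Conditions (a) and (b) hold with the single piece
$\{x_d\le\gamma_\omega(x_{-d})\}$. Condition (d) holds because $\theta\ge\nu$
and $\gamma_\omega$ equals $0$ or $\bar\gamma$ at every point. For (c), note
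that the minimum in the definition of $h$ is at most $v/6$ on a set of measure
at most $v/2$. So the integral of $h$ over any set of measure $v$ is at least
$c_0(v/6)^{\theta-1}v/2\ge c_1v^\kappa$.

By scaling, $\int_{S_k}h^p\asymp\epsilon^{1+p(\theta-1)}N^{-t}$ for $p=0,1,2$.
In particular $\int_{S_k}h^2\asymp\epsilon^{2\theta+\rho-1}$. We can thus
choose $N$ so that the lemma applies and
$\epsilon\asymp n^{-1/(2\theta+\rho-1)}$. It gives lower bounds of order
$\epsilon^\theta$ for $\cE$ and of order $\epsilon$ for $d_\Delta$.
\end{proof}

The last two proofs use the following observation. Suppose that
$h\ge bv^{\kappa-1}$ on a set of measure at most $v$, where $b\le1$, and that
$h=1$ elsewhere. If a set $U$ meets these two regions in sets of measures
$m_1$ and $m_2$, then
\begin{equation}\label{eq:twolevel}
\int_Uh\ge b(m_1^\kappa+m_2^\kappa)\ge b\,2^{1-\kappa}\lambda(U)^\kappa .
\end{equation}

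\begin{proof}[Proof of Theorem \ref{th:log}]
For $i\ge1$, divide $[2^{-i},2^{1-i})$ into $2^i$ intervals of length
$4^{-i}$, which we call the intervals of level $i$. Let $\cF$ consist of the
functions $\one_U(x_1)$, where $U$ is any union of such intervals.

To approximate $\one_U$, fix $I$ and discard the levels above $I$. Replace the
indicator of each remaining interval $[x',x'')\subseteq U$ by
$\sigma(\min\{1,v,z-v\})$, where $v=4^I(x_1-x')$ and $z=4^I(x''-x')$. The
total $L^1$-error is $O(2^{-I})$. A program can visit all $O(2^I)$ intervals
of level at most $I$ from left to right. At each move it replaces $v$ by
$v-z$, and $z$ by $z$ or $4z$. By (P1), $\cF$ is $(1,0)$-approximable in
$L^1$.

In Lemma \ref{le:assouad}, let the $S_k$ be the slabs over all intervals whose
level satisfies $n^{1/(2\kappa)}\le2^i\le n^{1/2}$. Put $h:=2^i/(4\sqrt n)$ on
the slabs of level $i$, and $h:=1$ elsewhere. Conditions (a) and (b) hold,
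again with one piece of the form $\{x_d\le\gamma(x_{-d})\}$. If $i_1$ is the
lowest level used, then $\lambda(S)\le v:=2^{1-i_1}$, and on $S$ we have
$h\ge2^{-i_1(\kappa-1)}/4=2^{-\kappa-1}v^{\kappa-1}$. By \eqref{eq:twolevel},
condition (c) holds with the constant $4^{-\kappa}\ge c_1$. Finally,
$n\int_{S_k}h^2=1/16$, and each level contributes $1/(4\sqrt n)$ to $\int_Sh$.
As $\kappa>1$, the number of levels is of order $\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:erm}]
Call the sets of the given type candidates. By Lemma \ref{le:count}, there are
at most $e^H$ of them, where $H:=Cs_n\log n$. Put
$s^*:=n^{\kappa\rho/(2\kappa+\kappa\rho-1)}$.

\emph{Case 1: $s_n\le s^*$.} Take the sets $G_\omega$ from the proof of
Theorem \ref{th:lower}, with $t=d-1$ and $\alpha=1$, and let
$f_\Q=\one_{G_\omega}$. Then $\cE(G)=\lambda(G\Delta G_\omega)$ and
$\Q\in\fQ(\cF,\kappa,1)$. For $N^t\ge8$, the Varshamov--Gilbert bound
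\cite[Lemma 2.9]{Tsy09} provides at least $2^{N^t/8}$ vectors $\omega$ with
pairwise Hamming distances at least $N^t/8$. Choose $N^t\asymp H$ with
$2^{N^t/8}>e^H$. The corresponding sets outnumber the candidates, and their
pairwise distances are $\gtrsim H^{-1/\rho}$. So one of them has distance
$\gtrsim H^{-1/\rho}\gtrsim(s^*\log n)^{-1/\rho}$ from every candidate. This
is the required bound.

\emph{Case 2: $s_n>s^*$.} Let $K$ be the largest power of two below $s_n/C'$,
for a large constant $C'$. Let $v$ be the largest power of two with
$v^{2\kappa-1}\le K/n$. Then $v$ tends to zero at a polynomial rate. Put
$2f_\Q-1:=-v^{\kappa-1}$ on $\{x_1\le v\}$, and $f_\Q:=0$ elsewhere. We have
$G^*=\emptyset$, and $\Q\in\fQ(\cF,\kappa,1)$ by \eqref{eq:twolevel}.

Cut $\{x_1\le v\}$ into $K$ slabs $S_k$ of width $\mu:=v/K$, with centres
$z_k$. Up to a null set, any union of these slabs equals $\{\Phi=1\}$ for
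\[
\Phi(x)=1-\sigma(x_1-v)-\sum_{k\text{ omitted}}\sigma\big(\mu/2-|x_1-z_k|\big).
\]
The constants in this formula have $O(\log n)$ binary digits. Horner's scheme
in base $2^{c_n}$ produces each of them with $O(1)$ neurons. So $\Phi$ needs
$O(1)$ layers and $O(K)$ nonzero weights. If $C'$ and $n$ are large, all these
sets are candidates.

Let $Z_k:=\sum_i(2Y_i-1)\one_{S_k}(X_i)$. Comparing $\tilde G_n$ with the
union of the slabs on which $Z_k>0$ gives, almost surely,
\[
R_n(\emptyset)-R_n(\tilde G_n)\ge\frac1n\sum_{k=1}^K\sigma(Z_k).
\]
We have $n\mu\asymp v^{2-2\kappa}\to\infty$ and
$\E Z_k=-n\mu v^{\kappa-1}\ge-\sqrt{n\mu}$. The variance of $Z_k$ is
$(1+o(1))n\mu$, and its summands are bounded. By Lindeberg's central limit
theorem, the probability of $Z_k\ge\sqrt{n\mu}$ is bounded away from zero.
Hence
\[
\E\big[R_n(\emptyset)-R_n(\tilde G_n)\big]\gtrsim\sqrt{Kv/n}\asymp v^\kappa .
\]

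For an upper bound on the same quantity, use $R(\emptyset)\le R(G)$,
inequality \eqref{eq:bernstein} with $x=2H$, a union bound over the
candidates, and Jensen's inequality:
\[
\E\big[R_n(\emptyset)-R_n(\tilde G_n)\big]\le
2\sqrt{H\,\E[\lambda(\tilde G_n)]/n}+H/n+2e^{-H}.
\]
The last two terms are $o(v^\kappa)$, because $H/n\asymp v^{2\kappa-1}\log n$,
$\kappa>1$ and $H\gtrsim s^*$. It follows that
$\E[\lambda(\tilde G_n)]\gtrsim Kv/H\asymp v/\log n$. Since
$|2f_\Q-1|\ge v^{\kappa-1}$ everywhere,
\[
\E[\cE(\tilde G_n)]\gtrsim\frac{v^\kappa}{\log n}
\gtrsim\frac{(s^*/n)^{\kappa/(2\kappa-1)}}{\log n}
=\frac{n^{-\kappa/(2\kappa+\kappa\rho-1)}}{\log n}.\qedhere
\]
\end{proof}

\end{document}
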